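\documentclass{amsart}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Local uniqueness for projection and centroid operators]
{A short proof of local uniqueness for the second mixed projection problem and the projection centroid conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Ivaki's local uniqueness theorems for the second mixed projection operator and the projection centroid operators from a pointwise bound on the curvature functions of a zonoid. The bound follows from the inequalities of Maclaurin and Jensen. It replaces the inverse function theorem and the smoothing estimates of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\ge3$, and a \emph{convex body} is a compact convex set in $\mathbb{R}^n$ that has interior points. We denote the unit ball by $B^n$, its boundary by $S^{n-1}$, and the volume of $B^k$ by $\omega_k$. For $c>0$ and $v\in\mathbb{R}^n$, we call $cK$ a \emph{dilate} of $K$ and say that $cK+v$ is \emph{homothetic} to $K$.

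Let $K$ be a convex body with support function $h_K$ and area measures $S_i(K,\cdot)$, $1\le i\le n-1$. Its projection body of order $i$ is defined by
\[
h_{\Pi_iK}(u)=\frac12\int_{S^{n-1}}|u\cdot x|\,dS_i(K,x),
\]
and $\Pi:=\Pi_{n-1}$. The second mixed projection problem, \cite[Problem 4.6]{Gardner} and \cite[Problem 12.7]{Lutwak}, is to find all $K$ that are homothetic to $\Pi_i^2K$. For $i=1$ only balls occur \cite{Sch77}, while for $i=n-1$ there are also polytopal solutions \cite{Weil}. For the intermediate orders, Ivaki \cite{Ivaki} proved the following.

\begin{theorem}\label{thm1}
Let $1<i<n-1$ and let $\varepsilon=\varepsilon(n)>0$ be sufficiently small. Let $K$ be a convex body with $\|h_{\lambda K+a}-1\|_{C^2}\le\varepsilon$ for some $\lambda>0$, $a\in\mathbb{R}^n$. If $\Pi_i^2K$ is homothetic to $K$, then $K$ is a ball.
\end{theorem}

A \emph{star body} is a set $M=\{tu;\ u\in S^{n-1},\ 0\le t\le\rho_M(u)\}$ whose radial function $\rho_M$ is continuous and positive. Its centroid body $\Gamma M$, and the polar body $\Pi_i^{\ast}K$ of $\Pi_iK$, are determined by
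\[
h_{\Gamma M}(u)=\int_{S^{n-1}}|u\cdot x|\,\rho_M^{n+1}(x)\,dx,\qquad \rho_{\Pi_i^{\ast}K}=\frac{1}{h_{\Pi_iK}}.
\]
Lutwak's projection centroid conjectures \cite[Problem 12.9]{Lutwak} assert that only ellipsoids are fixed, up to dilation, by $\Gamma\Pi^{\ast}$ or by $\Pi^{\ast}\Gamma$. The second theorem of \cite{Ivaki} is the local result below, except that there the $C^2$-norm is used in (1) and (2). We need only the uniform norm.

\begin{theorem}\label{thm2}
For sufficiently small $\varepsilon=\varepsilon(n)>0$ the following hold.
\begin{enumerate}
\item Let $K$ be a convex body with $\|h_{\phi K+a}-1\|_\infty\le\varepsilon$ for some $\phi\in\operatorname{Gl}_n$, $a\in\mathbb{R}^n$. If $(\Gamma\Pi^{\ast})^2K$ is homothetic to $K$, then $K$ is an ellipsoid.
\item Let $1\le i<n-1$, and let $K$ be a convex body with $\|h_{\lambda K+a}-1\|_\infty\le\varepsilon$ for some $\lambda>0$, $a\in\mathbb{R}^n$. If $(\Gamma\Pi_i^{\ast})^2K$ is homothetic to $K$, then $K$ is a ball.
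\item Let $K$ be a star body with $\|\rho_{\phi K}-1\|_\infty\le\varepsilon$ for some $\phi\in\operatorname{Gl}_n$. If $\Pi^{\ast}\Gamma K$ is a dilate of $K$, then $K$ is an origin-centered ellipsoid.
\end{enumerate}
\end{theorem}

Milman, Shabelman and Yehudayoff \cite{MSY} have since settled Lutwak's two conjectures globally by continuous Steiner symmetrization; see \cite{DW,LX} for the $L^p$ version. Their result contains (3), but we do not use it.

Ivaki applies the inverse function theorem in $C^2(S^{n-1})$ to normalized iterates of the operators, and inverts the derivative by means of Strichartz's smoothing estimates and the Sobolev embedding. This method was extended to other Minkowski valuations in \cite{OS,BO}. A second method is due to Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ}. It proves convergence of the iterates by combining an $L^2$ contraction with a scale of smoothness classes. Saroglou and Zvavitch \cite{SZ} applied it to $\Pi$, and Ortega-Moreno \cite{Ortega} to smooth Minkowski valuations.

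Our argument is closest to \cite{SZ}, where a multilinear expansion of the curvature function of $\Pi K$ yields a Radon transform term and an error controlled by the product of a uniform norm and an $L^2$-norm. The idea of an $L^2$ contraction thus comes from \cite{FNRZ,SZ}. From Alfonseca, Nazarov, Ryabogin and Yaskin \cite{ANRY} we take its direct application to a fixed point equation, and the use of the isotropic position to suppress harmonics of degree two; see also \cite{Reuter}.

What we add is the two-sided logarithmic bound of Lemma \ref{lem:bound}. It gives the $L^2$ contraction and the required uniform control at once, for all orders $i$. Logarithms also turn dilations into additive constants, so the operators need no normalization. No derivative of these operators is computed, nothing is inverted, and no smoothness classes appear. In addition, we obtain an explicit neighborhood of the ball for every period (Theorem \ref{thm:period}).

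\section{Preliminaries}
Let $\sigma$ and $\sigma_u$ be the uniform probability measures on $S^{n-1}$ and $S^{n-1}\cap u^{\perp}$, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. For $f\in C(S^{n-1})$ put
\[
\osc f:=\max f-\min f,\qquad [f]:=\Big\|f-\int f\,d\sigma\Big\|_2\le\|f\|_2.
\]
Both are seminorms that vanish exactly on the constants. We will use
\begin{equation}\label{exp}
0\le e^t-1-t\le t^2\qquad\text{for }|t|\le1.
\end{equation}

\subsection{Convex bodies}
Suppose $h_K$, extended $1$-homogeneously, is $C^2$ away from the origin. The principal radii $r_1,\dots,r_{n-1}$ of $K$ at $u\in S^{n-1}$ are the eigenvalues of the Hessian $D^2h_K(u)$ on $u^\perp$. If they are positive everywhere, then $K$ is of class $C^2_+$, and $S_i(K,\cdot)$ has the continuous density
\[
s_i(K)=\binom{n-1}{i}^{-1}\sum_{j_1<\dots<j_i}r_{j_1}\cdots r_{j_i};
\]
see \cite[Sections 2.5, 4.2]{Schneider}. Maclaurin's inequality \cite[Theorem 52]{HLP} reads
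\begin{equation}\label{maclaurin}
(r_1\cdots r_{n-1})^{\frac1{n-1}}\le s_i(K)^{\frac1i}\le\frac{r_1+\dots+r_{n-1}}{n-1}.
\end{equation}

Up to a constant factor, $h_{\Pi_iK}(u)$ is the $i$th intrinsic volume of the projection of $K$ onto $u^\perp$. Hence $\Pi_i$ is translation invariant, homogeneous of degree $i$, and monotone under inclusion. For $\phi\in\operatorname{Gl}_n$ we have, with the above normalization of $\Gamma$,
\begin{equation}\label{covariance}
\Pi^{\ast}\phi K=|\det\phi|^{-1}\phi\,\Pi^{\ast}K,\qquad \Gamma\phi M=|\det\phi|\,\phi\,\Gamma M;
\end{equation}
see \cite[Sections 4.1, 9.1]{Gardner}.

\subsection{Radon and cosine transforms}
We normalize both transforms so that their value at each point is an average with respect to a probability measure:
\[
\mathcal{R}f(u)=\int f\,d\sigma_u,\qquad
\mathcal{C}f(u)=\frac1{2\omega_{n-1}}\int_{S^{n-1}}|u\cdot x|f(x)\,dx.
\]
If $f$ is continuous, the $1$-homogeneous extension of $\mathcal{C}f$ is $C^2$ away from the origin, and
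\begin{equation}\label{hessian}
D^2\mathcal{C}f(u)=(n-1)\int x\otimes x\,f(x)\,d\sigma_u(x),\qquad u\in S^{n-1}.
\end{equation}
This is the integrated form of $|t|''=2\delta_0$; see \cite{MM}, or \cite[Section 2]{OS}.

\subsection{Spherical harmonics}
By \cite[Lemmas 3.4.5, 3.4.7]{Groemer}, $\mathcal{R}$ and $\mathcal{C}$ act as scalars on the spherical harmonics of each degree $k$. The scalars are $1$ for $k=0$ and vanish for odd $k$. For even $k\ge2$ their absolute values are, respectively,
\[
\frac{1\cdot3\cdots(k-1)}{(n-1)(n+1)\cdots(n+k-3)}
\quad\text{and}\quad
\frac{1\cdot3\cdots(k-3)}{(n+1)(n+3)\cdots(n+k-1)},
\]
where an empty product equals $1$. Both sequences decrease. By Parseval's identity, neither transform increases $\|\cdot\|_2$, and
\begin{equation}\label{gap}
[\mathcal{R}f]\le\frac{[f]}{n-1},\qquad [\mathcal{C}f]\le\frac{[f]}{n+1}.
\end{equation}
Let $\pi_2$ be the orthogonal projection onto the harmonics of degree two. Splitting off $\pi_2f$ gives in the same way
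\begin{equation}\label{gap2}
(n-1)[\mathcal{R}f]\le\|\pi_2f\|_2+\frac{3}{n+1}[f].
\end{equation}

\section{The mixed projection problem}
For $f\in C(S^{n-1})$, let $Z_f$ be the zonoid with support function $\mathcal{C}e^f$.

\begin{lemma}\label{lem:bound}
The body $Z_f$ is of class $C^2_+$, and for $1\le i\le n-1$,
\[
\mathcal{R}f\le\frac1i\log s_i(Z_f)\le\log\mathcal{R}e^f.
\]
\end{lemma}

\begin{proof}
Fix $u\in S^{n-1}$ and an orthonormal basis $\xi_1,\dots,\xi_{n-1}$ of $u^\perp$ that diagonalizes $D^2h_{Z_f}(u)$. By \eqref{hessian}, the principal radii at $u$ are
\[
r_j=\int e^fp_j\,d\sigma_u>0,\qquad\text{where } p_j(x):=(n-1)(x\cdot\xi_j)^2.
\]
Each $p_j$ is a probability density with respect to $\sigma_u$, so Jensen's inequality gives $\log r_j\ge\int fp_j\,d\sigma_u$. Since $\sum_jp_j=n-1$ on $S^{n-1}\cap u^\perp$, averaging over $j$ yields
\[
\frac1{n-1}\sum_j\log r_j\ge\mathcal{R}f(u),\qquad \frac1{n-1}\sum_jr_j=\mathcal{R}e^f(u).
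\]
Now apply \eqref{maclaurin}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $P$ be $\mathcal{R}$ or $\mathcal{C}$. Suppose $f,F\in C(S^{n-1})$ satisfy $\osc f\le\delta\le1$ and $Pf\le F\le\log Pe^f$. Then
\[
\osc F\le\delta,\qquad [F]\le[Pf]+\delta[f].
\]
\end{lemma}

\begin{proof}
Since $P$ is an average, $\min f\le F\le\max f$, which is the first claim. Subtracting the same constant from $f$ and $F$, we may assume $\int f\,d\sigma=0$. Then $|f|\le\delta$ and $\|f\|_2=[f]$. By $\log t\le t-1$ and \eqref{exp},
\[
0\le F-Pf\le P(e^f-1-f)\le\delta P|f|.
\]
Hence $[F-Pf]\le\delta\big\|P|f|\big\|_2\le\delta[f]$.
\end{proof}

\begin{theorem}\label{thm:period}
Let $1\le i<n-1$ and $m\ge1$. Let $K$ be a convex body of class $C^2_+$ with $\osc\log s_i(K)\le n^{-m-1}$. If $\Pi_i^mK$ is homothetic to $K$, then $K$ is a ball.
\end{theorem}

\begin{proof}
Define successively $f_k:=\log s_i(\Pi_i^kK)$ for $k\ge0$. The body $\Pi_i^{k+1}K$ is a dilate of $Z_{f_k}$. It is therefore again of class $C^2_+$, and $f_{k+1}$ differs from $\log s_i(Z_{f_k})$ by a constant. Lemmas \ref{lem:bound} and \ref{lem:average} give, by induction,
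\[
\osc f_k\le i^kn^{-m-1}\le n^{-2},\qquad 0\le k<m.
\]
For these $k$, the same two lemmas and \eqref{gap} give
\[
[f_{k+1}]\le q[f_k],\qquad q:=\frac{i}{n-1}+\frac{i}{n^2}<\frac{n-2}{n-1}+\frac1n<1.
\]
By hypothesis $f_m-f_0$ is constant, so $[f_0]=[f_m]\le q^m[f_0]$. Thus $[f_0]=0$, and then $[f_{m-1}]=0$. Consequently $Z_{f_{m-1}}$ is a ball, and so are $\Pi_i^mK$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The body $L=\lambda K+a$ is homothetic to $\Pi_i^2L$. Its principal radii are $1+O(\varepsilon)$, with a constant depending only on $n$. For small $\varepsilon$, Theorem \ref{thm:period} therefore applies to $L$ with $m=2$.
\end{proof}

\section{The projection centroid conjectures}
All three parts of Theorem \ref{thm2} will follow from one statement about the operators
\[
\Phi_i:=\Pi_i^{\ast}\Gamma,\qquad 1\le i\le n-1,
\]
which act on star bodies and take dilates to dilates. Below, $C$ denotes positive constants that depend only on $n$.

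\begin{lemma}\label{lem:step}
Let $M$ be a star body, $f=\log\rho_M$ and $\tilde f=\log\rho_{\Phi_iM}$. If $\osc f\le\delta\le n^{-2}$, then
\[
\osc\tilde f\le n^2\delta,\qquad [\tilde f]\le i[\mathcal{R}f]+C\delta[f].
\]
\end{lemma}

\begin{proof}
The body $\Gamma M$ is a dilate of $Z_{(n+1)f}$. By Lemmas \ref{lem:bound} and \ref{lem:average}, the function $g:=\log s_i(\Gamma M)$ satisfies
\[
\osc g\le i(n+1)\delta\le n^2\delta,\qquad [g]\le i(n+1)\big([\mathcal{R}f]+(n+1)\delta[f]\big).
\]
Next, $\Pi_i\Gamma M$ is a dilate of $Z_g$, so $-\tilde f$ differs from $F:=\log\mathcal{C}e^g$ by a constant. Jensen's inequality gives $F\ge\mathcal{C}g$. By Lemma \ref{lem:average} with $P=\mathcal{C}$ and by \eqref{gap},
\[
\osc\tilde f\le n^2\delta,\qquad [\tilde f]\le\Big(\frac1{n+1}+n^2\delta\Big)[g].
\]
Insert the bound for $[g]$, and use $[\mathcal{R}f]\le[f]$ in the terms that contain $\delta$.
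\end{proof}

The next lemma is needed only for $i=n-1$. It puts $M$ in isotropic position, as in \cite{ANRY}.

\begin{lemma}\label{lem:position}
Let $M$ be a star body with $\osc\log\rho_M\le\delta\le(n+2)^{-2}$. There is $\psi\in\operatorname{Gl}_n$ such that $f=\log\rho_{\psi M}$ satisfies
\[
\osc f\le(n+2)\delta,\qquad \|\pi_2f\|_2\le(n+2)^2\delta[f].
\]
\end{lemma}

\begin{proof}
Put $Q=\int_Mx\otimes x\,dx$ and $\psi=Q^{-1/2}$. Since $rB^n\subset M\subset re^{\delta}B^n$ for some $r>0$, we have $bI\le Q\le be^{(n+2)\delta}I$ for some $b>0$. The ratio of any two eigenvalues of $\psi$ is thus at most $e^{(n+2)\delta/2}$, and
\[
\osc f\le\delta+\frac{n+2}{2}\,\delta\le(n+2)\delta.
\]
Moreover $\int_{\psi M}x\otimes x\,dx=(\det\psi)I$, so every traceless quadratic form has integral zero over $\psi M$. In polar coordinates this says that $\pi_2e^{(n+2)f}=0$. Hence $g:=(n+2)(f-\int f\,d\sigma)$ satisfies $\pi_2e^g=0$ and $|g|\le(n+2)^2\delta\le1$. By \eqref{exp},
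\[
\|\pi_2g\|_2=\|\pi_2(e^g-1-g)\|_2\le\|g^2\|_2\le(n+2)^2\delta\|g\|_2.
\]
Division by $n+2$ gives the second claim.
\end{proof}

\begin{theorem}\label{thm:star}
Let $\delta=\delta(n)>0$ be sufficiently small, and let $M$ be a star body with $\osc\log\rho_M\le\delta$. Suppose $\Phi_i^2M$ is a dilate of $M$. Then $M$ is an origin-centered ball if $i<n-1$, and an origin-centered ellipsoid if $i=n-1$.
\end{theorem}

\begin{proof}
If $i<n-1$, put $\theta=\frac{n-2}{n-1}$. If $i=n-1$, put $\theta=\frac3{n+1}$ and replace $M$ by the body $\psi M$ of Lemma \ref{lem:position}; by \eqref{covariance}, $\Phi_i^2M$ is still a dilate of $M$. In both cases $\theta<1$, and by \eqref{gap} or \eqref{gap2}, respectively, $f=\log\rho_M$ satisfies
\[
\osc f\le C\delta,\qquad i[\mathcal{R}f]\le(\theta+C\delta)[f].
\]
For small $\delta$ we may apply Lemma \ref{lem:step} first to $M$ and then to $\Phi_iM$. In the second application we use only $i[\mathcal{R}\tilde f]\le[\tilde f]$, which follows from \eqref{gap}. We obtain
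\[
[f]=[\log\rho_{\Phi_i^2M}]\le(1+C\delta)[\tilde f]\le(1+C\delta)(\theta+C\delta)[f].
\]
For small $\delta$ the coefficient on the right is less than $1$, so $f$ is constant. Thus $M$ is an origin-centered ball. When $i=n-1$, the original body is its image under $\psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\delta$ from Theorem \ref{thm:star}, and choose $\varepsilon\in(0,1)$ with $n\log\frac{1+\varepsilon}{1-\varepsilon}\le\delta$.

We prove (1) and (2) together, setting $i=n-1$ in (1) and $\phi=\lambda I$ in (2). Let $L=\phi K+a$ and $M=\Pi_i^{\ast}L$. By translation invariance, homogeneity and \eqref{covariance}, the body $(\Gamma\Pi_i^{\ast})^2L$ is homothetic to $L$. Applying $\Pi_i^{\ast}$ shows that $\Phi_i^2M$ is a dilate of $M$. Since $(1-\varepsilon)B^n\subset L\subset(1+\varepsilon)B^n$, the monotonicity of $\Pi_i$ gives
\[
\osc\log\rho_M=\osc\log h_{\Pi_iL}\le i\log\frac{1+\varepsilon}{1-\varepsilon}\le\delta.
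\]
By Theorem \ref{thm:star}, $M$ is an origin-centered ellipsoid in case (1) and an origin-centered ball in case (2). The same is then true of $\Gamma\Phi_iM=(\Gamma\Pi_i^{\ast})^2L$. As this body is homothetic to $\phi K$, both claims follow.

For (3), let $M=\phi K$, so that $\osc\log\rho_M\le\delta$. By \eqref{covariance}, $\Phi_{n-1}M$ is a dilate of $M$, and hence so is $\Phi_{n-1}^2M$. Theorem \ref{thm:star} shows that $M$, and therefore $K$, is an origin-centered ellipsoid.
\end{proof}

\end{document}
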